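\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Ric}{{\rm Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\C}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{cor-a}{Corollary A}
\newtheorem*{thm-b}{Theorem B}
\newtheorem*{cor-b}{Corollary B}
\newtheorem*{thm-c}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Metrics with positive $\Gamma_2$-curvature]
{A short construction of metrics with positive $\Gamma_2$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

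\begin{abstract}
A theorem stated by Botvinnik and Labbi asserts that a closed
$3$-connected non-string manifold of dimension at least nine with
positive scalar curvature has a metric with positive
$\Gamma_2$-curvature. We give a short proof, which includes the
necessary surgery theorem, when the class $\frac12p_1$ is primitive.
We do not settle the case of a non-primitive class. We show that the
original argument does not settle it either, because the cobordism
lemma on which it rests is false in that case. Their theorems on
string cobordism and on fundamental groups are recovered in full.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}
Let $(M,g)$ be a Riemannian $n$-manifold, $n\geq3$, and let
$\sigma_1,\sigma_2$ be the first two elementary symmetric functions of
the eigenvalues of its Schouten tensor
$$
A=\frac1{n-2}\Bigl(\Ric-\frac{\Scal}{2(n-1)}\,g\Bigr).
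$$
The metric has \emph{positive $\Gamma_2$-curvature} when both
functions are positive. Since $\sigma_1=\Scal/(2(n-1))$, this
strengthens positivity of the scalar curvature.

\medskip
\noindent{\bf Question 1.} When does a closed manifold with positive
scalar curvature also have a metric with positive
$\Gamma_2$-curvature?
\medskip

According to \cite[Theorem A]{BL}, it is enough that the manifold be
$3$-connected, non-string and of dimension at least $9$. The argument
given there combines Stolz's theorem on $\HP^2$-bundles \cite{Stolz},
a cobordism lemma from \cite{BLp}, and Hoelzel's general surgery
theorem \cite{Hoelzel}. We keep the first ingredient and replace the
other two by short direct arguments. The cobordism lemma also needs a
correction, which involves the following number.

\begin{definition}
The \emph{divisibility} $d(X)\geq0$ of a manifold $X$ is the greatest
common divisor of the integers
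$\frac12\langle p_1(f^*TX),[S^4]\rangle$, where $f$ runs over all maps
$S^4\to X$.
\end{definition}

Write $\lambda=\frac12p_1$ for the generator of $H^4(BSpin;\Z)$. If
$M$ is $3$-connected, then $H^4(M;\Z)={\rm Hom}(\pi_4(M),\Z)$. In that
case $d(M)=0$ means that $M$ is string, and $d(M)=1$ means that
$\lambda(M)$ is primitive.

\subsection{Main results}

\begin{thm-a}
Let $M$ be a closed $3$-connected manifold of dimension $n\geq9$ with
$d(M)=1$. If $M$ has a metric with positive scalar curvature, then it
has one with positive $\Gamma_2$-curvature.
\end{thm-a}

\emph{This is weaker than the statement of \cite[Theorem A]{BL}},
which allows every $d(M)\geq1$. However, the proof in \cite{BL} is
valid only for $d(M)=1$. It obtains $M$ from an $\HP^2$-bundle by
surgeries of codimension at least five, and we show in
Section~\ref{sec:final} that every manifold so obtained has
divisibility one. For $d(M)\geq2$ we know neither a proof of the
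statement nor a counterexample.

The hypothesis on $d(M)$ can be removed at the cost of one connected
sum. Let $E_k$ be the unit sphere bundle of the vector bundle of rank
$n-3$ over $S^4$ with $\langle\lambda,[S^4]\rangle=k$, and let
$\alpha:\Omega_n^{\rm spin}\to KO_n$ be the index homomorphism.

\begin{cor-a}
For every closed $3$-connected manifold $M$ of dimension $n\geq9$, the
manifold $M\#E_1$ has a metric with positive $\Gamma_2$-curvature
exactly when $\alpha([M])=0$.
\end{cor-a}

Theorem A comes from a criterion which holds for every divisibility.

\begin{thm-b}
Let $M$ be a closed $3$-connected manifold of dimension $n\geq9$, and
put $d=d(M)$. Suppose that $W$ is a spin cobordism between $M$ and a
manifold with positive $\Gamma_2$-curvature, and that
$\lambda(W)\in d\cdot H^4(W;\Z)$. Then $M$ has a metric with positive
$\Gamma_2$-curvature.
\end{thm-b}

For $d=0$ this is \cite[Theorem B]{BL}. The converse is clear, by
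taking $W=M\times[0,1]$.

\begin{cor-b}
Let $M$ be a closed $3$-connected manifold of dimension $n\geq9$ whose
Pontryagin numbers vanish, as they do if $4\nmid n$. Then some
connected sum $M\#\cdots\#M$ has a metric with positive
$\Gamma_2$-curvature.
\end{cor-b}

We also recover \cite[Theorem C]{BL}.

\begin{thm-c}
In each dimension $n\geq6$, every finitely presented group is the
fundamental group of a closed manifold with positive
$\Gamma_2$-curvature.
\end{thm-c}

The main simplification is in the surgery theorem, and its ingredients
have earlier sources. Bending a manifold $X$ inside $X\times\R$ is the
method of Gromov and Lawson \cite{GL}. Hoelzel \cite{Hoelzel} extended
it to curvature cones, and our estimates for tubes and necks are
coarse versions of his. Thin tubes about cores of handles appear in
the work of Lawson--Michelsohn \cite{LM}, Gajer \cite{Gajer} and Carr
\cite{Carr}. A differential equation of the kind satisfied by our
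bending curve is used for scalar curvature by Ebert and Frenck
\cite{EF}.

Two things make the present proof short. The Ricci tensor of the neck
is a sum of two elements of a convex cone, so one explicit curve does
all the bending. Also, the neck is glued directly to a thin tube, so
the metric never has to be deformed to a standard form.

\subsection{Plan of the paper}
Section~\ref{sec:cone} expresses the curvature condition through the
Ricci tensor, and Section~\ref{sec:bundles} verifies it for some fibre
bundles. The results above are deduced from the surgery theorem in
Section~\ref{sec:proofs}. Section~\ref{sec:surgery} proves that
theorem and ends with the counterexample to the cobordism lemma. No
result of \cite{BL}, \cite{BLp} or \cite{Hoelzel} is used.

\section{Positivity of $\Gamma_2$ and the Ricci tensor}\label{sec:cone}

We regard $\Ric$ as a symmetric endomorphism and use the norm
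$|T|^2=\tr T^2$. Among the symmetric endomorphisms of an
$n$-dimensional Euclidean space, consider the set
$$
\C=\Bigl\{T:\ \tr T>2\sqrt{\tfrac{n-1}{n}}\;|T|\Bigr\}.
$$

\begin{lemma}\label{cone}
A metric has positive $\Gamma_2$-curvature if and only if $\Ric\in\C$
at every point. The set $\C$ is open, $O(n)$-invariant, and closed
under sums and positive multiples. It contains every orthogonal
projection of rank at least $4$.
\end{lemma}

\begin{proof}
Substituting the definition of $A$ in $2\sigma_2=(\tr A)^2-|A|^2$
gives
$$
2(n-2)^2\sigma_2=\frac{n}{4(n-1)}\Scal^2-|\Ric|^2,
$$
which proves the first assertion. Closure under sums is the triangle
inequality. A projection $P$ of rank $m\geq4$ has
$\tr P=\sqrt m\,|P|\geq2|P|>0$. The rest is clear.
\end{proof}

\section{Riemannian submersions and $\Gamma_2$-curvature}
\label{sec:bundles}

As in \cite[Section 3]{BL}, the basic examples come from shrinking the
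fibres of a bundle.

\begin{proposition}\label{bundle}
Let $F$ be a closed Einstein manifold with Einstein constant $c>0$ and
$\dim F\geq4$. Let $E$ be an $F$-bundle over a closed manifold whose
structure group consists of isometries of $F$. Then $E$ has a metric
with positive $\Gamma_2$-curvature.
\end{proposition}

\begin{proof}
A connection and a metric on the base make the projection a Riemannian
submersion with totally geodesic fibres isometric to $F$
\cite[9.59]{Besse}. Multiply the metric of the fibres by $\tau>0$.
O'Neill's formulas \cite[9.70]{Besse} give $\tau\Ric=cP+O(\tau)$
uniformly as $\tau\to0$, where $P$ is the vertical projection. By
Lemma~\ref{cone}, this lies in $\C$ for small $\tau$.
\end{proof}

In particular, this applies to \emph{geometric $\HP^2$-bundles}, that
is, to those whose structure group is the isometry group $PSp(3)$.

\begin{example}\label{Ek}
Let $n\geq9$ and $k\geq0$. The fibre of $E_k\to S^4$ is the
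$4$-connected sphere $S^{n-4}$, so $E_k$ is $3$-connected and
$\pi_4(E_k)\cong\pi_4(S^4)$. Stably, $TE_k$ is the pull-back of the
defining vector bundle, so $d(E_k)=k$. The manifold $E_k$ bounds a
spin disc bundle, and it has a metric with positive
$\Gamma_2$-curvature by Proposition~\ref{bundle}.
\end{example}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The surgery theorem}
The following case of Hoelzel's theorem is proved from scratch in
Section~\ref{sec:surgery}.

\begin{theorem}\label{surgery}
If a closed manifold $X$ has a metric with positive
$\Gamma_2$-curvature, then so does every manifold $X'$ obtained from
$X$ by a surgery of codimension $q\geq5$.
\end{theorem}

\subsection{Fundamental groups}

\begin{proof}[Proof of Theorem C]
We use the standard construction, as does \cite{BL}. Surgeries of
codimension $n$ turn the round $S^n$ into a connected sum of copies of
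$S^1\times S^{n-1}$, one for each generator. Surgeries on disjoint
circles, of codimension $n-1\geq5$, then impose the relations.
Theorem~\ref{surgery} applies at each step.
\end{proof}

\subsection{Existence of metrics on $3$-connected manifolds}
We quote three results from topology.
\begin{enumerate}
\item[(T1)] Let $B\to BO$ be a fibration, with $B$ connected and of
finite type. A lift $W\to B$ of the stable normal bundle of a compact
manifold of dimension $m\geq4$ can be made $[m/2]$-connected by
surgeries in the interior of $W$ \cite[Proposition 4]{Kreck}.
\item[(T2)] Let $M$ be one end of a connected cobordism $W$. If the
pair $(W,M)$ is $k$-connected and $k\leq\dim W-4$, then $W$ is built
from a collar of $M$ by handles of index greater than $k$
\cite[Theorem 3]{Wall}.
\item[(T3)] A closed spin manifold with positive scalar curvature has
$\alpha=0$ \cite{Hitchin}. Every class in the kernel of $\alpha$ is
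represented by the total space of a geometric $\HP^2$-bundle
\cite[Theorem B]{Stolz}, \cite{KS}.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
Let $B_d$ be the homotopy fibre of the map $BSpin\to K(\Z/d\Z,4)$
given by $\lambda$ modulo $d$. Thus $B_1=BSpin$ and $B_0=BString$. The
space $BSpin$ is $3$-connected, and $\lambda$ identifies
$\pi_4(BSpin)$ with $\Z$. Hence $B_d$ is $3$-connected, and $\lambda$
identifies $\pi_4(B_d)$ with $d\Z$.

By hypothesis the stable normal bundle of $W$ lifts to $B_d$. As
$\dim W\geq10$, we may assume by (T1) that the lift is $5$-connected.
Then $W$ is $3$-connected and $\lambda(W):\pi_4(W)\to d\Z$ is an
isomorphism. The composite $\pi_4(M)\to\pi_4(W)\to d\Z$ is onto, by
the definition of $d$. Therefore $(W,M)$ is $4$-connected.

By (T2), $W$ is built from $M$ by handles of index $q\geq5$. Seen from
the other end of $W$, such a handle is a surgery of codimension $q$
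or, if $q=n+1$, adds a component $S^n$, to which we give the round
metric. Theorem~\ref{surgery} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (T3), $\alpha([M])=0$ and $M$ is spin cobordant to a geometric
$\HP^2$-bundle. The latter has a metric with positive
$\Gamma_2$-curvature by Proposition~\ref{bundle}. Since $d(M)=1$, the
condition on $\lambda(W)$ in Theorem B is automatic.
\end{proof}

\begin{proof}[Proof of Corollary A]
By Example~\ref{Ek}, $M\#E_1$ is $3$-connected, has divisibility one,
and is spin cobordant to $M$. If $\alpha([M])=0$, the preceding proof
applies to it. The converse follows from (T3).
\end{proof}

\begin{proof}[Proof of Corollary B]
Lift the stable normal bundle of $M$ to $B_d$, where $d=d(M)$. The
$n$-th cobordism group of $B_d$-manifolds is rationally $H_n(B_d;\Q)$,
and $H^*(B_d;\Q)$ is generated by Pontryagin classes. So the class of
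$M$ has finite order, and some $M\#\cdots\#M$ is $B_d$-cobordant to
$S^n$. This sum is $3$-connected with divisibility $d$, and Theorem B
applies.
\end{proof}

\section{A direct proof of the surgery theorem}\label{sec:surgery}

\subsection{Thin tubes}
Let $\Sigma$ be a hypersurface with shape operator $L$. The Gauss
equation gives $\Ric_\Sigma=\Ric^\top+(\tr L)L-L^2$, where $\Ric^\top$
is the Ricci contraction of the ambient curvature tensor restricted to
$T\Sigma$. Consequently, if $P$ is an orthogonal projection of rank
$q-1$ and $0\leq\eta\leq1$, then
\begin{equation}\label{gauss}
L=a\bigl(P+O(\eta)\bigr)\quad\Longrightarrow\quad
\Ric_\Sigma=\Ric^\top+a^2\bigl((q-2)P+O(\eta)\bigr).
\end{equation}

In the next lemma a boundary is allowed, provided that the pair
$(V,N)$ is a Riemannian product with an interval near it.

\begin{lemma}\label{tube}
Let $N$ be a compact submanifold of codimension $q\geq5$ in a
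Riemannian manifold $V$, and let $r$ be the distance from $N$. For
small $r$, the tube of radius $r$ about $N$ has shape operator
$r^{-1}(P+O(r))$, where $P$ is an orthogonal projection of rank $q-1$.
All sufficiently thin tubes have positive $\Gamma_2$-curvature.
\end{lemma}

\begin{proof}
The function $r^2/2$ is smooth near $N$, and its Hessian along $N$ is
the projection onto the normal space. At distance $r$, therefore, $q$
eigenvalues of
$$
\Hess(r^2/2)=dr\otimes dr+r\Hess r
$$
are $1+O(r)$ and the others are $O(r)$. The vector $\nabla r$ has
eigenvalue $1$, and on its orthogonal complement $\Hess r$ is the
shape operator of the tube. This proves the first assertion. Since
$\Ric^\top$ is bounded, \eqref{gauss} gives $r^2\Ric=(q-2)P+O(r)$ on
the tube. This lies in $\C$ for small $r$, because $q-1\geq4$.
\end{proof}

\subsection{Proof of Theorem~\ref{surgery}}
Let $g$ be the given metric, $S\subset X$ the surgery sphere, and $r$
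the distance from $S$. We may take the normal framing of $S$ to be
orthonormal. The exponential map then identifies a neighbourhood of
$S$ with $S\times U$, where $U\subset\R^q$ is an open ball about $0$.

\medskip
\noindent\emph{Step 1: the handle.}
Let $D$ be a disc with boundary $S$ and collar $S\times[0,1]$. Fix any
metric on $D\times U$ which equals $g+dt^2$ on
$(S\times U)\times[0,1]$. Let $H_\delta$ be the tube of radius
$\delta$ about $D\times\{0\}$. By Lemma~\ref{tube}, it has positive
$\Gamma_2$-curvature for all small $\delta$. The coordinates of $U$
extend the framing of $S$ over $D\times\{0\}$, so $H_\delta$ is the
piece $D\times S^{q-1}$ which the surgery glues in. Its collar is
isometric to the cylinder $\{r=\delta\}\times[0,1]$ in
$(X\times\R,\,g+dt^2)$.

It remains to bend $X\setminus S$ inside $X\times\R$, keeping
$\Ric\in\C$, so that it ends in such a cylinder of arbitrarily small
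radius.

\medskip
\noindent\emph{Step 2: the curvature of a neck.}
Consider a unit speed curve $(r(s),t(s))$, with $r>0$ small and
$$
r'=-\cos\theta,\qquad t'=\sin\theta,\qquad 0\leq\theta\leq\pi/2.
$$
Let $\Sigma\subset X\times\R$ consist of the points $(x,t)$ for which
$(r(x),t)$ lies on the curve. Suppose that, for a small constant
$\beta>0$,
\begin{equation}\label{slow}
0\leq\theta'\leq2\beta\,\frac{\sin\theta}{r}.
\end{equation}
The tangent space of $\Sigma$ is the orthogonal sum of the tangent
space of a tube about $S$ and the line through
$e=-\cos\theta\,\nabla r+\sin\theta\,\partial_t$. Differentiating the
unit normal $\sin\theta\,\nabla r+\cos\theta\,\partial_t$, we find
that $L=\sin\theta\,\Hess r$ on the first summand and $Le=-\theta'e$.
By Lemma~\ref{tube} and \eqref{slow},
$$
L=\frac{\sin\theta}{r}\bigl(P+O(r+\beta)\bigr).
$$

Identify $T\Sigma$ with $TX$ by the isometry which fixes the first
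summand and sends $e$ to $-\nabla r$. It differs from the projection
$T\Sigma\to TX$ by a map of norm $1-\cos\theta\leq\sin^2\theta$. The
curvature tensor of $X\times\R$ is pulled back from $X$, so
$\Ric^\top=\Ric_g+O(\sin^2\theta)$. Now \eqref{gauss} gives
\begin{equation}\label{neck}
\Ric_\Sigma=\Ric_g+\frac{\sin^2\theta}{r^2}
\Bigl[(q-2)P+O(r+\beta)\Bigr],
\end{equation}
with a constant depending only on $(X,g)$ and $S$. Fix $\beta>0$, and
$\rho>0$ less than the radius of $U$, so small that the bracket lies
in $\C$ for $r\leq\rho$. Since $\Ric_g\in\C$, Lemma~\ref{cone} shows
that $\Ric_\Sigma\in\C$ wherever $r\leq\rho$ and \eqref{slow} holds.

\medskip
\noindent\emph{Step 3: the curve.}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ for
$r\leq\rho/2$ and to $0$ for $r\geq\rho$. For $0<\delta<\rho/2$, take
the curve which runs along $t=0$ while $r\geq\rho$ and then satisfies
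\begin{equation}\label{profile}
\sin\theta=\chi(r)\,(\delta/r)^\beta,\qquad r>\delta.
\end{equation}
Outside the tube of radius $\rho$ we let $\Sigma$ coincide with
$X\times\{0\}$.

Over the compact set $\{r\geq\rho/2\}$, the hypersurface $\Sigma$ is
the graph of a function which tends to $0$ in $C^\infty$ as
$\delta\to0$. Since $\C$ is open, $\Ric_\Sigma\in\C$ there for small
$\delta$. For $r\leq\rho/2$, differentiating \eqref{profile} gives
$\theta'=\beta\sin\theta/r$, so \eqref{slow} holds. On this part
$\theta'$ lies between a positive constant and $\beta/\delta$. Hence
the curve reaches $r=\delta$, $\theta=\pi/2$ at a finite parameter
$s_0$. Continue it by a straight line, with $\theta=\pi/2$.

The only defect is the jump of $\theta'$ at $s_0$. On
$J=[s_0-\varepsilon,s_0+\varepsilon]$, replace $\theta'$ by a smooth
function with values in $[0,\beta/\delta]$ which agrees with it near
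$\partial J$ and has the same integral. Integrate to obtain a smooth
curve. As $\varepsilon\to0$, we have $\sin\theta/r\to1/\delta$
uniformly on $J$, so \eqref{slow} still holds for small $\varepsilon$.
After $J$ we have $\theta=\pi/2$, and $r$ is a constant $\delta'$ as
close to $\delta$ as we wish.

Thus $\Sigma$ has positive $\Gamma_2$-curvature and ends in a cylinder
$\{r=\delta'\}\times[t_0,\infty)$. Replacing this end by $H_{\delta'}$
gives the required smooth metric on $X'$. \qed

\begin{remark}
The same proof works with the full curvature tensor in place of
$\Ric$. It then applies to any open convex $O(n)$-invariant cone
containing the curvature tensor of $S^{q-1}\times\R^{n-q+1}$, where
$q\geq3$. This is the setting of \cite[Theorem A]{Hoelzel}.
\end{remark}

\subsection{A final remark on divisibility}\label{sec:final}
It is asserted in \cite[Proposition 3.7]{BLp}, and quoted in
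\cite[Lemma 4.2]{BL}, that surgeries of codimension at least five lead
to a given $3$-connected non-string manifold $M$ of dimension at least
$9$ from any manifold spin cobordant to it. The following observation
disproves this.

\begin{proposition}\label{divides}
If $X'$ is obtained from $X$ by surgeries of codimension at least
five, then $d(X')$ divides $d(X)$.
\end{proposition}

\begin{proof}
It suffices to treat one surgery, on a sphere $S$. By general position
every map $S^4\to X$ is homotopic to a map into $X\setminus S$, which
is diffeomorphic to an open subset of $X'$. So every integer occurring
in the definition of $d(X)$ also occurs in that of $d(X')$.
\end{proof}

For example, $E_1$ and $E_2$ are $3$-connected, non-string and spin
cobordant, but $E_2$ cannot be obtained from $E_1$ by such surgeries.
In fact the assertion fails for every $M$ with $d(M)\geq2$, as one
sees by starting from $M\#E_1$. The argument in \cite{BLp} shows that
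$H_4(W,M;\Z)$ is a torsion group, whereas this group must vanish if
the handles of index four are to be removed.

Nor does it help that \cite{BL} needs the assertion only when the
starting manifold is an $\HP^2$-bundle. Since
$\langle p_1(\HP^2),[\HP^1]\rangle=\pm2$, a projective line in a fibre
shows that every non-empty $\HP^2$-bundle has divisibility one. By
Proposition~\ref{divides}, so does everything obtained from it by
surgeries of codimension at least five. By Theorem B, the remaining
part of \cite[Theorem A]{BL} is equivalent to a positive answer to the
following question.

\medskip
\noindent{\bf Open Question.} Let $M$ be closed and $3$-connected,
with $\dim M\geq9$, $\alpha([M])=0$ and $d(M)\geq2$. Is there a spin
cobordism $W$ from $M$ to a manifold with positive
$\Gamma_2$-curvature such that $d(M)$ divides $\lambda(W)$?

\end{document}
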